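# Freeness from a subalgebra: short proofs of the Nica–Shlyakhtenko–Speicher theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nica, Shlyakhtenko and Speicher proved that a family is free from an algebra $B$ over a subalgebra $D$ if and only if its $B$-valued cumulants factor through $D$. We prove this directly from the definitions. Both directions follow from one identity: at the first order where factorization could fail, the error equals an alternating centered moment. We also give a cumulant-free proof of their second characterization, by free Fisher information. That proof extends from finite-dimensional to atomic $D$, and we show that the statement fails for every other $D$.

## 1. Results and previous work

All algebras and inclusions are unital. A conditional expectation is a unital bimodule map onto a subalgebra.

Given a conditional expectation $\varphi:M\to D$, write $a^\circ=a-\varphi(a)$. Let $N,B\subset M$ be subalgebras containing $D$. A *reduced product* is a product $a_1\cdots a_\ell$, $\ell\ge1$, whose factors lie alternately in $N\cap\ker\varphi$ and $B\cap\ker\varphi$. The algebra $N$ is *free from $B$ over $D$* if $\varphi$ vanishes on all reduced products. A set is free from $B$ over $D$ if the algebra it generates with $D$ is.

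The main theorem is [NSS, Theorems 3.5 and 3.6].

**Theorem A.** *Let $D\subset B\subset M$ be algebras with conditional expectations $E:M\to B$ and $F:B\to D$. Assume that $b\in B$ and $F(bB)=0$ imply $b=0$. Let $\kappa^B$ and $\kappa^D$ be the free cumulants of $E$ and of $\varphi=F\circ E$. For any subset $\mathcal X\subset M$, the following are equivalent.*

1. *$\mathcal X$ is free from $B$ over $D$.*
2. *For all $k\ge1$, $x_i\in\mathcal X$ and $b_i\in B$,*
$$\kappa^B(x_1b_1,\dots,x_{k-1}b_{k-1},x_k)=\kappa^D\big(x_1F(b_1),\dots,x_{k-1}F(b_{k-1}),x_k\big).$$
3. *For all $k\ge1$, $x_i\in\mathcal X$ and $b_i\in B$,*
$$\kappa^B(x_1b_1,\dots,x_{k-1}b_{k-1},x_k)=F\,\kappa^B\big(x_1F(b_1),\dots,x_{k-1}F(b_{k-1}),x_k\big).$$

The second characterization uses Voiculescu's free Fisher information $\Phi^*$ and liberation gradient $j$, recalled in Section 3. For $\dim D<\infty$ it is [NSS, Theorems 6.1 and 6.2]. A tracial von Neumann algebra is *atomic* if it is a finite or countable direct sum of matrix algebras.

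**Theorem B.** *Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $D\subset B\subset M$ be $*$-subalgebras, with $D$ an atomic von Neumann algebra, and let $\varphi:M\to D$ be the trace-preserving conditional expectation.*

*(a) Let $X=(X_1,\dots,X_n)$ be a self-adjoint tuple with $\Phi^*(X:B)<\infty$. Then $\Phi^*(X:D)=\Phi^*(X:B)$ if and only if $X$ is free from $B$ over $D$.*

*(b) Let $A\subset M$ be a $*$-subalgebra for which $j(A:B)$ exists in $L^2$. Then $j(A:D)=j(A:B)$ if and only if $A$ is free from $B$ over $D$.*

### Previous proofs

Shlyakhtenko [Sh1] proved Theorem A for operator-valued semicircular variables. I know of three proofs of the general case.

- The original proof [NSS] realizes the cumulants by Voiculescu's canonical random variables [V1], an abstract Fock space model, and analyzes irreducible words in that model. For the converse it constructs a second family with prescribed cumulants and identifies the two distributions.
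- Lehner [L] avoids the model. He develops nested cumulants and a free analogue of Brillinger's formula, and reproves the theorem by Möbius inversion.
- Skoufranis [Sk] proves a bi-free generalization by a combinatorial argument, working from the description of bi-freeness by cumulants.

Theorem B for $D=\mathbb C$ is due to Voiculescu [V3]. That freeness implies the equalities is known for all $D$ [V3, Sh2]. For the converse, [NSS] introduces an operator-valued liberation gradient, computes its cumulants, and applies Speicher's theorem that freeness is equivalent to the vanishing of mixed cumulants [Sp]. It then relates this gradient to the scalar one by integrating over the unitary group of $D$. The case of general $D$ is left open there.

### What is new

**A proof of Theorem A from the definitions.** The single identity (2) below gives all the implications, for generating sets and for algebras at once. The proof uses no operator model, auxiliary variables, Möbius function of the noncrossing partition lattice, or formula for cumulants of products. It does not use the theorem on vanishing mixed cumulants either. Its one combinatorial device is inclusion–exclusion for centered factors, which is familiar from the proof of asymptotic freeness of GUE matrices [MS, Chapter 1].

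**A proof of Theorem B without cumulants.** We keep the idea from [NSS] of averaging the gradient over $D$. A finite sum and an induction on reduced products replace the Haar integrals and the theory of the operator-valued gradient.

**The exact range of Theorem B(a).** The same proof covers atomic $D$, and Section 4 gives a counterexample for every non-atomic $D$. The general question of [NSS] therefore has a negative answer. To my knowledge, both facts are new.

## 2. Proof of Theorem A

### Notation

A *word of length $k$* is a formal expression
$$w=x_1b_1x_2\cdots b_{k-1}x_k$$
with *letters* $x_i\in\mathcal X$ and *coefficients* $b_i\in B$. It is a *$D$-word* if all its coefficients lie in $D$. Let $w^F$ be the $D$-word obtained by applying $F$ to each coefficient. Write $\kappa^B(w)=\kappa^B(x_1b_1,\dots,x_{k-1}b_{k-1},x_k)$, which is multilinear in the coefficients.

Cumulants are defined recursively [Sp] by
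$$E(w)=\sum_{\pi\in NC(k)}\kappa^B_\pi(w),\tag{1}$$
where $NC(k)$ is the set of noncrossing partitions of the $k$ letter positions. To evaluate $\kappa^B_\pi(w)$, choose a block whose letters are consecutive, replace the subword $v$ that it spans by the element $\kappa^B(v)\in B$, and repeat until no letters remain. The order of these removals does not matter. The one-block partition $1_k$ contributes $\kappa^B(w)$. The same formula, with $\varphi$ in place of $E$, defines $\kappa^D$ on $D$-words.

Put
$$\Delta(w)=\kappa^B(w)-\kappa^D(w^F).$$
Condition 2 says that $\Delta=0$. Since $B=D\oplus\ker F$, it suffices to test this, at each length, on words in which every coefficient lies in $D$ or in $\ker F$. These are the *split words*
$$w=m_1c_1m_2\cdots c_{r-1}m_r,\qquad r\ge1,\quad m_s\text{ a }D\text{-word},\quad c_s\in\ker F.$$

### The identity

**Lemma.** *If $\Delta$ vanishes on all words shorter than the split word $w$, then*
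$$\boxed{\ \Delta(w)=E\big(m_1^\circ\,c_1\,m_2^\circ\cdots c_{r-1}\,m_r^\circ\big).\ }\tag{2}$$

*Proof.* Let $k$ be the length of $w$.

Suppose $r=1$. For $\pi\ne1_k$, the hypothesis, applied block by block, gives $\kappa_\pi^B(w)=\kappa_\pi^D(w)$. Subtracting the two versions of (1) leaves $E(w)-\varphi(w)=\Delta(w)$, which is (2).

Suppose $r\ge2$. Then $\Delta(w)=\kappa^B(w)$, because $F(c_1)=0$. Also $\varphi(m_s)=E(m_s)$, by the first case applied to the shorter word $m_s$.

Say that $\pi\in NC(k)$ *isolates* $m_s$ if the positions of $m_s$ form a union of blocks. Fix $S\subset\{1,\dots,r\}$. A partition isolating every $m_s$ with $s\in S$ consists of an arbitrary noncrossing partition of each of these subwords and an arbitrary noncrossing partition of the remaining positions. By (1), the sum of $\kappa^B_\pi(w)$ over such partitions is the expectation of $w$ with each $m_s$, $s\in S$, replaced by $E(m_s)$. Multiplying by $(-1)^{|S|}$ and summing over $S$ gives
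$$E(m_1^\circ c_1\cdots c_{r-1}m_r^\circ)=\sum_{\pi\text{ isolating no }m_s}\kappa_\pi^B(w).$$

The partition $1_k$ contributes $\kappa^B(w)$. We show that every other $\pi$ in this sum contributes zero.

Evaluate $\kappa^B_\pi(w)$ block by block. As long as each removed block lies within a single $m_s$, its value lies in $D$, by hypothesis. No $m_s$ is used up in this way, since none is isolated. So the coefficients inside each $m_s$ stay in $D$, and the coefficient between the remaining letters of $m_s$ and those of $m_{s+1}$ stays in $Dc_sD\subset\ker F$.

Eventually we must remove a block that meets two of the subwords. The first such block spans a word $v$ with a coefficient in $\ker F$. Since $\pi\neq 1_k$, the word $v$ is shorter than $w$. Hence $\kappa^B(v)=\kappa^D(v^F)=0$, and so $\kappa^B_\pi(w)=0$. ∎

### The theorem

Let $N$ be the algebra generated by $\mathcal X$ and $D$.

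**1 ⇒ 2.** Let $y=m_1^\circ c_1\cdots c_{r-1}m_r^\circ$. For every $b\in B$, freeness gives
$$F(E(y)b)=\varphi(yb)=\varphi(yb^\circ)+\varphi(y)F(b)=0.$$
Thus $E(y)=0$. By (2) and induction on length, $\Delta=0$.

**2 ⇒ 1.** By (2), $E(y)=0$ for all $y$ as above. The space $N\cap\ker\varphi$ is spanned by the elements $dm^\circ d'$, with $m$ a $D$-word and $d,d'\in D$, and $\ker F$ is a $D$-bimodule. So every reduced product with a factor from $N$ is a sum of terms $byb'$ with $b,b'\in B$. It is therefore killed by $E$, and hence by $\varphi$. The other reduced products are single elements of $\ker F$.

**2 ⇔ 3.** Suppose $\Delta$ vanishes on words shorter than a given word $w$. Apply (2) to the $D$-word $w^F$, and then apply $F$:
$$F\kappa^B(w^F)-\kappa^D(w^F)=\varphi\big((w^F)^\circ\big)=0.$$
So conditions 2 and 3 have the same right-hand side at $w$. Thus 2 implies 3, and 3 implies 2 by induction on length. ∎

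The faithfulness assumption on $F$ was used only for 1 ⇒ 2.

## 3. Proof of Theorem B

### Definitions and reduction

In part (a), let $A=\mathbb C\langle x_1,\dots,x_n\rangle$, mapped to $M$ by $x_i\mapsto X_i$. In both parts, let $P=A*B$ be the algebraic free product over $\mathbb C$, and let $N\subset P$ be the subalgebra generated by $A$ and $D$. Elements of $P$ are evaluated in $M$ whenever we apply $\tau$ or $\varphi$, or regard them as vectors of $L^2(M)$. We write $L^2(P)$ and $L^2(N)$ for the closures.

Give $P\otimes P$ the bimodule structure $p(u\otimes v)q=pu\otimes vq$. Define derivations $P\to P\otimes P$ that vanish on $B$ by
$$\delta a=a\otimes1-1\otimes a\qquad(a\in A)$$
and, in part (a), by $\partial_ix_i=1\otimes1$ and $\partial_ix_l=0$ for $l\ne i$.

A vector $\xi\in L^2(P)$ *represents* a derivation $\partial$ if
$$\tau(\xi p)=(\tau\otimes\tau)(\partial p)\qquad(p\in P).$$
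The *liberation gradient* $j=j(A:B)$ is the vector representing $\delta$. The *conjugate variable* $J_i=J_i(X:B)$ is the vector representing $\partial_i$. One sets $\Phi^*(X:B)=\sum_i\|J_i\|_2^2$, or $\infty$ if some $J_i$ does not exist [V2, V3].

By these definitions, replacing $B$ by $D$ projects each representing vector orthogonally onto $L^2(N)$. So the equality in (a) says that all $J_i\in L^2(N)$, and the equality in (b) says that $j\in L^2(N)$.

In part (a), $\delta$ is represented by $j=\sum_i[J_i,X_i]$, a formula of Voiculescu [V3]. Indeed, for a monomial $p$ in the $x_i$ with coefficients in $B$,
$$\sum_i\tau\big(J_i(x_ip-px_i)\big)=\sum_i\sum_{p=ux_iv}\big(\tau(x_iu)\tau(v)-\tau(u)\tau(vx_i)\big)=(\tau\otimes\tau)(\delta p).$$
Thus, in either part, the equality implies $j\in L^2(N)$.

### Equality implies freeness

For a central projection $z\in D$, define $\beta_z(u\otimes v)=\tau(z\varphi(u)v)$. Then
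$$\beta_z\big(u(\delta a)v\big)=\beta_z(ua\otimes v-u\otimes av)\qquad(a\in N,\ u,v\in P).\tag{3}$$
Indeed, (3) holds for $a\in A$ by definition, both sides vanish for $a\in D$, and it passes to products by the Leibniz rule.

Suppose $Dz$ is finite-dimensional, with orthonormal basis $(e_\alpha)$. Then $z\varphi(u)=\sum_\alpha\tau(e_\alpha^*u)e_\alpha$. Since $\delta$ vanishes on $D$,
$$\beta_z(\delta p)=\sum_\alpha(\tau\otimes\tau)\big(\delta(e_\alpha^*pe_\alpha)\big)=\tau(j_zp),\qquad j_z=\sum_\alpha e_\alpha je_\alpha^*\in L^2(N).$$
For $p\in N$, (3) shows that the left side is $\tau(z\varphi(p))-\tau(zp)=0$. Hence $j_z=0$, and $\beta_z\circ\delta$ vanishes on all of $P$. Take $z=1$ if $\dim D<\infty$, and let $z\uparrow1$ in the general atomic case. We obtain
$$\beta_1\circ\delta=0.\tag{4}$$

We now prove that $\varphi(w)=0$ for every reduced product $w=a_1\cdots a_\ell$, by induction on $\ell$. For $d\in D$, the product $wd$ is reduced and has the same length, so it suffices to prove $\tau(w)=0$. The case $\ell=1$ is immediate.

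If $\ell\ge3$ is odd, then $a=a_\ell a_1$ lies in the same algebra as $a_1$. By traciality and induction,
$$\tau(w)=\tau(a^\circ a_2\cdots a_{\ell-1})+\tau(\varphi(a)a_2\cdots a_{\ell-1})=0.$$

If $\ell$ is even, we may rotate $w$ so that $a_1\in N$. By (4), (3) and induction,
$$0=\beta_1(\delta w)=\sum_{s=0}^{\ell-1}(-1)^{s+1}\,\tau\big(\varphi(a_1\cdots a_s)\,a_{s+1}\cdots a_\ell\big)=-\tau(w).$$
This proves freeness.

### Freeness implies equality

This direction holds for any $D$. We include the standard argument for completeness; compare [V4] and [C, Section 2].

Let $W\subset P$ be the span of the products
$$n_0c_1n_1\cdots c_rn_r,\qquad r\ge1,\quad c_s\in B\cap\ker\varphi,\quad n_s\in N,$$
in which $\varphi(n_s)=0$ for $0<s<r$. Centering factors shows that $P$ is spanned by $D$ and the reduced products, so $P=N+W$. Centering $n_0$ and $n_r$ and using freeness gives $\tau(W)=0$. As $W$ is a self-adjoint $N$-bimodule, it follows that
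$$L^2(P)=L^2(N)\oplus\overline W.$$

Let $\partial$ be $\delta$ or one of the $\partial_i$, and let $\xi$ represent it. Since $\partial B=0$ and $\partial N\subset N\otimes N$, the Leibniz rule gives $\partial W\subset W\otimes P+P\otimes W$. Hence $\tau(\xi W)=0$, and therefore $\xi\in L^2(N)$. ∎

## 4. Atomicity is necessary

**Proposition C.** *Let $(D,\tau)$ be a tracial von Neumann algebra that is not atomic. There are tracial von Neumann algebras $D\subset B\subset M$ and a self-adjoint $X\in M$ such that*
$$\Phi^*(X:D)=\Phi^*(X:B)=1,$$
*but $X$ is not free from $B$ over $D$.*

*Proof.* Choose a nonzero central projection $z\in D$ with $Dz$ diffuse. Choose a unitary $u$ of $Dz$ with $\tau(u^k)=0$ for all $k\ge1$.

Let $B=D\otimes\mathbb C^2$, with the uniform trace on $\mathbb C^2$, and put $c=z\otimes(1,-1)$. Adjoin a standard semicircular variable $S$ that is free from $B$ over $\mathbb C$, and set
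$$X=S+c.$$
Then $\varphi(X)=\varphi(c)=0$, while $\tau(Xc)=\tau(z)\ne0$. So $X$ is not free from $B$ over $D$.

A standard semicircular variable free from $B$ satisfies $J(S:B)=S$ [V2]. The substitution $x\mapsto x+c$ commutes with the difference quotient $\partial_1$, because $\partial_1c=0$. Hence $J(X:B)=S$ and $\Phi^*(X:B)=1$. It remains to show that $S\in L^2(N)$, where $N$ is generated by $X$ and $D$.

Put $S_k=u^kSu^{*k}$ for $k\ge1$. Freeness gives $\tau(SbSb')=\tau(b)\tau(b')$ for $b,b'\in B$, so
$$\tau(S_kS_l)=|\tau(u^{*k}u^l)|^2.$$
The $S_k$ are therefore pairwise orthogonal, with $\|S_k\|_2\le1$. Since $u^kcu^{*k}=c$,
$$\frac1m\sum_{k=1}^m u^kXu^{*k}=c+\frac1m\sum_{k=1}^mS_k\ \longrightarrow\ c\qquad\text{in }L^2.$$
Thus $c\in L^2(N)$, and so $S=X-c\in L^2(N)$. ∎
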